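\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}

\title{Small universal set families for maximization of \\ nonnegative submodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

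\begin{document}

\maketitle

\begin{abstract}
A family $\cF \subset 2^{[n]}$ is $\alpha$-universal if every nonnegative submodular function $f$ satisfies $\max_{S \in \cF} f(S) \geq \alpha \max_{S \subset [n]} f(S)$. We study how $\alpha$ depends on the number of sets. For every $m$ between a large constant times $\log n$ and $n$, we construct a family of at most $m$ sets with
$$ \alpha = \Omega\left( \sqrt{\frac{\log (m/\log n)}{\log n}} \right). $$
In particular, $O(\log n)$ sets give $\Omega(1/\sqrt{\log n})$, and $n^{\delta}$ sets give $\Omega(\sqrt{\delta})$. At every size, this is the square root of the factor obtained by combining the work of Chekuri, Ueltzen and Vondr\'ak with that of Adamczyk, Ueltzen and Vondr\'ak.

We also prove that this trade-off is optimal up to a constant, in the whole range, among families invariant under a transitive abelian group of permutations. Our families are of this kind when $n$ is a power of $2$. An invariant family therefore needs polynomially many sets to achieve a constant factor. The matching bound for arbitrary families remains open.
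\end{abstract}

\section{Introduction}

Many problems in discrete optimization ask for a subset $S$ of a ground set $V$ that maximizes a set function $f$, with no constraint on $S$. Max Cut and Directed Max Cut are the standard examples, and in both the objective is nonnegative and submodular.

\begin{definition}
A function $f:2^V \to \R$ is \emph{submodular} if $f(S)+f(T) \geq f(S \cap T) + f(S \cup T)$ for all $S,T \subset V$. A family $\cF \subset 2^V$ is \emph{$\alpha$-universal} if every nonnegative submodular $f$ satisfies
$$ \max_{S \in \cF} f(S) \geq \alpha \cdot \max_{S \subset V} f(S).$$
\end{definition}

Throughout, $n = |V| \geq 2$, $\log$ is the binary logarithm, and $\max f$ is the maximum of $f$ over all subsets of its ground set.

Given a value oracle, polynomially many adaptive queries achieve the factor $1/2$ and no better constant \cite{BFNS15,FMV11}. A uniformly random set achieves $1/4$ in expectation \cite{FMV11}. A universal family is the deterministic counterpart of the random set: it is a list of queries fixed in advance, and the best answer certifies an upper bound on the optimum.

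Chekuri, Ueltzen and Vondr\'ak \cite{CUV26} constructed an $\Omega(1/\log n)$-universal family of size $O(\log n)$, and an $\Omega(\log\log n/\log n)$-universal family of size $n^{o(1)}$. Adamczyk, Ueltzen and Vondr\'ak \cite{AUV26} then reached the factor $1/4-\epsilon$ with $n^{O(\epsilon^{-2}\log(1/\epsilon))}$ sets, and $1/4$ cannot be improved at polynomial size. At the other end, any positive factor requires $\log n$ sets, since every pair of elements must be separated by some set. This leaves the range in between.

\medskip
{\em What is the best factor achievable by a universal family of $m$ sets, when $m$ lies between $\log n$ and $n$?}

\subsection{Our results}

\paragraph{Universal families of every size.}
Our main result is the following trade-off.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, whenever $C \log n \leq m \leq n$, there is a family $\cF \subset 2^{[n]}$ with $|\cF| \leq m$ for which every submodular $f:2^{[n]} \to \R_{\geq 0}$ satisfies
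$$ \max_{S \in \cF} f(S) \geq c \sqrt{\frac{\log(m/\log n)}{\log n}} \cdot \max f. $$
If $n = 2^D$, the family can be chosen invariant under the translations of $\F_2^D$.
\end{theorem}

The strongest bound we know how to extract from earlier work comes from placing the family of \cite{AUV26} on each coordinate of the product construction of \cite{CUV26}. It gives $\Omega(\log(m/\log n)/\log n)$. The table compares the two bounds up to constants, with $\beta,\delta \in (0,1)$ fixed and $n$ large.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
number of sets & \cite{CUV26} combined with \cite{AUV26} & Theorem~\ref{thm:main} \\ \hline
$O(\log n)$ & $1/\log n$ & $1/\sqrt{\log n}$ \\
$\log^2 n$ & $\log\log n/\log n$ & $\sqrt{\log\log n/\log n}$ \\
$2^{(\log n)^\beta}$ & $(\log n)^{-(1-\beta)}$ & $(\log n)^{-(1-\beta)/2}$ \\
$n^\delta$ & $\delta$ & $\sqrt{\delta}$
\end{tabular}
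\end{center}

\paragraph{A matching bound for invariant families.}
We call $\cF \subset 2^V$ \emph{invariant} if some transitive abelian group of permutations of $V$ maps $\cF$ to itself. Examples are families closed under cyclic shifts, the affine hyperplanes of $\F_2^D$, and the two universal families of \cite{CUV26} on their ground sets $\Z_2^d$ and $\Z_r^d$. For invariant families, Theorem~\ref{thm:main} cannot be improved at any size.

\begin{theorem}\label{thm:lower}
Let $m \geq 2 \log n$, and let $\cF \subset 2^{[n]}$ be a nonempty invariant family with $|\cF| \leq m$. Then there is a nonzero symmetric submodular function $f:2^{[n]} \to \R_{\geq 0}$ such that
$$ \max_{S \in \cF} f(S) \leq 10 \sqrt{\frac{\log(m/\log n)}{\log n}} \cdot \max f. $$
\end{theorem}

In particular, for $\alpha > 10/\sqrt{\log n}$, an invariant $\alpha$-universal family has at least $n^{\alpha^2/100} \log n$ sets. Any family becomes invariant when we add its cyclic shifts, at the cost of a factor $n$ in size. So invariance is no restriction at polynomial size, but it is a real hypothesis in the range considered here, and we do not know how to remove it.

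\paragraph{Partitions that separate every pair many times.}
For a partition $\cP$ of $V$, we write $S \sim \cP$ for the union of a uniformly random collection of its blocks. A partition \emph{separates} two elements if they lie in different blocks. Theorem~\ref{thm:main} rests on the following inequality.

\begin{theorem}\label{thm:partitions}
Let $\cP_1,\ldots,\cP_d$ be partitions of $V$ such that any two distinct elements are separated by at least $\Delta > 0$ of them. Then every submodular $f:2^V \to \R_{\geq 0}$ satisfies
$$ \max f \leq \frac{70 \sqrt{d}}{\Delta} \sum_{i=1}^d \E_{S \sim \cP_i}[f(S)]. $$
\end{theorem}

The corresponding inequality in \cite[Section 2.3]{CUV26} assumes only $\Delta = 1$ and loses a factor of order $d$ against the average term. When $\Delta = \Omega(d)$, Theorem~\ref{thm:partitions} loses $O(\sqrt d)$. This is optimal (Remark~\ref{rem:tight}), and it does not depend on the number of blocks. The latter property allows us to use error-correcting codes over large alphabets.

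As a by-product, uniformly pairwise independent distributions achieve $\Omega(1/\sqrt{\log n})$ for symmetric submodular functions (Corollary~\ref{cor:pairwise}). This matches the example in \cite{CUV26} and answers the symmetric case of a question posed there.

\subsection{Other related work}

From \cite{CUV26} we take the reduction to symmetric functions, the idea of working with several partitions, and the use of Reed--Muller matroids as hard instances. That paper evaluates one binary Reed--Muller connectivity function on sets of low degree. For Theorem~\ref{thm:lower} we sum such functions over all degrees, work over every prime field, and evaluate them on arbitrary functions of a few linear forms.

We use the main theorem of \cite{AUV26} as a black box on small ground sets. Its proof is based on a Gaussian comparison inequality in the tradition of Slepian (see \cite{Muller01}), which exploits the sign of the mixed second derivatives of a submodular function. Our proof of Theorem~\ref{thm:partitions} exploits the same sign, but with two-sided exponential noise. The logarithmic derivative of this density takes only the values $\pm 1$, so integration by parts produces a single subset of blocks. With Gaussian noise it produces a vector whose range grows with the number of blocks. Smoothing a maximizer by noise and bounding its derivatives by integration by parts is familiar from online linear optimization \cite{KV05,ALST14}.

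Non-adaptive algorithms that are randomized, and may output a set they have not queried, can beat $1/4$; see \cite{FMV11,GGPS26}. For algorithms with a few adaptive rounds, see \cite{BS18,CFK19}.

\section{Universal sets from separating partitions}

We first prove Theorem~\ref{thm:partitions}. The plan is to give the elements random weights, by assigning independent noise to every block of every partition, and to examine how sensitive the greedy vector is to these weights. The values of $f$ on the partitions bound this sensitivity from above, and $\max f$ bounds it from below.

\subsection{Passing to connectivity functions}
\label{sec:reduction}

As in \cite{CUV26}, a \emph{connectivity function} is a nonnegative submodular function with $f(\emptyset)=0$ and $f(S) = f(V \setminus S)$ for all $S$. We will prove the following.

\begin{proposition}\label{prop:partitions}
Under the assumptions of Theorem~\ref{thm:partitions}, every connectivity function $f$ satisfies
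$$ \max f \leq \frac{35 \sqrt{d}}{\Delta} \sum_{i=1}^d \E_{S \sim \cP_i}[f(S)]. $$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:partitions} from Proposition~\ref{prop:partitions}]
Let $f$ be nonnegative and submodular, and let $e = f(\emptyset)+f(V)$. Then $g(S) = f(S)+f(V \setminus S) - e$ is a connectivity function, and $f \leq g+e$. The law of $S \sim \cP_i$ is preserved by complementation, so $\E_{S \sim \cP_i}[g(S)] = 2\E_{S \sim \cP_i}[f(S)] - e$. Hence
$$ \max f \leq \frac{35\sqrt d}{\Delta} \Big( 2\sum_{i=1}^d \E_{S \sim \cP_i}[f(S)] - de \Big) + e. $$
Since $\Delta \leq d$ and $e \geq 0$, the terms involving $e$ have a nonpositive sum.
\end{proof}

We need two known results. A \emph{Laplace variable} has density $\frac12 e^{-|s|}$ on $\R$, and variance $2$.

\begin{theorem}[\cite{FMV11}]\label{thm:FMV}
If $g$ is nonnegative, symmetric and submodular, and $T$ is a uniformly random subset of its ground set, then $\E[g(T)] \geq \frac12 \max g$.
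\end{theorem}

\begin{theorem}[\cite{BH97}]\label{thm:BH}
Let $\xi$ be a vector of $d$ independent Laplace variables, let $G:\R^d \to \R$ be Lipschitz and continuously differentiable, and let $\mu$ be a median of $G(\xi)$. Then
$$ \E|G(\xi)-\mu| \leq 2\sqrt6 \; \E \|\nabla G(\xi)\|_2. $$
\end{theorem}

This is the functional form of the Bobkov--Houdr\'e isoperimetric inequality for product measures, applied to the Laplace law, whose Cheeger constant is $1$. We also use integration by parts: for a Laplace variable $\xi$ and a bounded $C^1$ function $G$ with bounded derivative,
\begin{equation}\label{eq:parts}
\E[G'(\xi)] = \E[G(\xi) \sgn \xi].
\end{equation}

\subsection{Smoothed greedy vectors}

Fix a connectivity function $f$ on $V$. For $z \in \R^V$ and $x \in V$, let $U_x(z) = \{y \in V : z_y > z_x\}$ and
$$ B_x(z) = f(U_x(z) \cup \{x\}) - f(U_x(z)). $$
By submodularity, $B_x(z)$ is nondecreasing in $z_x$ and nonincreasing in every other coordinate. It does not change when a constant is added to all coordinates. If the coordinates of $z$ are distinct, then $B(z)$ is the greedy vector of Edmonds \cite{Edmonds70}, and
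\begin{equation}\label{eq:greedy}
\sum_{x \in S} B_x(z) \leq f(S) \text{ for all } S \subset V, \quad \text{with equality if $S$ is an upper level set of $z$.}
\end{equation}
Indeed, replacing $U_x(z)$ by $U_x(z) \cap S$ can only increase the term of $x \in S$, and the new sum telescopes to $f(S)$. In particular, $\sum_{x \in V} B_x(z) = f(V) = 0$.

Fix $t>0$, to be chosen later, and let $\gamma = (\gamma_x)_{x \in V}$ be independent Laplace variables. For $u \in \R^V$, define
$$ h_x(u) = \E_\gamma [B_x(u+t\gamma)]. $$

\begin{lemma}\label{lem:smooth}
Each $h_x$ is bounded and continuously differentiable, with bounded derivatives. Write $\lambda_x = \partial_x h_x$, and $w_{xy} = -\partial_y h_x$ for $y \neq x$. At every point $u$:
\begin{enumerate}
\item[(a)] $\sum_{x \in V} h_x = 0$, and $\sum_{x \in S} h_x \leq f(S)$ for all $S \subset V$.
\item[(b)] $t \lambda_x(u) = \E_\gamma[B_x(u+t\gamma) \sgn \gamma_x]$.
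\item[(c)] $w_{xy} \geq 0$ and $\lambda_x = \sum_{y \neq x} w_{xy}$.
\item[(d)] If $x \in C \subset V$, the derivative of $h_x$ in the direction $1_C$ is $\sum_{y \notin C} w_{xy} \in [0,\lambda_x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h_x(u) = \int B_x(z) \prod_y \frac{1}{2t} e^{-|z_y-u_y|/t} \, dz$. Differentiating the density gives
$$ \partial_y h_x(u) = \frac1t \, \E_\gamma[B_x(u+t\gamma) \sgn \gamma_y]. $$
This is the convolution of a bounded function with an integrable one, so it is bounded and continuous. Taking $y=x$ gives (b).

The coordinates of $u+t\gamma$ are almost surely distinct, so (a) follows from \eqref{eq:greedy}. Like $B_x$, the function $h_x$ is nonincreasing in $u_y$ for $y \neq x$ and constant in the direction $1_V$. This gives (c), and (d) follows from (c).
\end{proof}

\subsection{The partition inequality}

For each $i \in [d]$ and each block $C$ of $\cP_i$, let $\xi_{i,C}$ be a Laplace variable. All these variables are independent of each other and of $\gamma$. Let $C_i(x)$ be the block of $\cP_i$ containing $x$. From now on, $u$ and $z$ are the random vectors
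$$ u_x = \sum_{i=1}^d \xi_{i,C_i(x)}, \qquad z = u + t\gamma. $$
Every $u_x$ is a sum of $d$ independent Laplace variables. We set
$$ R = \{x \in V : z_x > 0\}, \qquad \Lambda = \E \sum_{x \in V} \lambda_x(u). $$
The next three lemmas link the values on the partitions to $\Lambda$, then $\Lambda$ to $\E[f(R)]$, and finally $\E[f(R)]$ to $\max f$.

\begin{lemma}\label{lem:one}
We have $\displaystyle \Delta \cdot \Lambda \leq 2 \sum_{i=1}^d \E_{S \sim \cP_i}[f(S)]$.
\end{lemma}

\begin{proof}
Changing $\xi_{i,C}$ moves $u$ in the direction $1_C$. By Lemma~\ref{lem:smooth}(d) and \eqref{eq:parts}, applied to the variable $\xi_{i,C_i(x)}$,
$$ \E \sum_{y \notin C_i(x)} w_{xy}(u) = \E\big[ h_x(u) \sgn \xi_{i,C_i(x)} \big]. $$
Let $S_i$ be the union of the blocks $C$ of $\cP_i$ with $\xi_{i,C}>0$, so that $S_i \sim \cP_i$. Summing over $x$ and using Lemma~\ref{lem:smooth}(a),
$$ \E \sum_{x \in V} \sum_{y \notin C_i(x)} w_{xy}(u) = 2\, \E \sum_{x \in S_i} h_x(u) \leq 2\,\E[f(S_i)]. $$
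Now sum over $i$. Each ordered pair $x \neq y$ appears on the left at least $\Delta$ times, and Lemma~\ref{lem:smooth}(c) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:two}
We have $\E[f(R)] \leq (t+\sqrt{6d}) \, \Lambda$.
\end{lemma}

\begin{proof}
Almost surely, the coordinates of $z$ are distinct and nonzero. Since $R$ is an upper level set of $z$, \eqref{eq:greedy} gives
$$ 2 f(R) = \sum_{x \in V} B_x(z) \sgn z_x. $$
It therefore suffices to prove that for each $x$,
\begin{equation}\label{eq:one-element}
\E[B_x(z) \sgn z_x] \leq (2t + 2\sqrt{6d}) \, \E[\lambda_x(u)].
\end{equation}
Let $q(s) = \E[\sgn(s+t\gamma_x)]$. This is an odd function with $|q| \leq 1$.

First fix $u$. Let $\beta(a)$ be the expectation of $B_x(u+t\gamma)$ over the coordinates of $\gamma$ other than $x$, with $\gamma_x$ set to $a$. Then $\beta$ is nondecreasing. The variable $\sgn z_x - q(u_x)$ depends only on $\gamma_x$, has mean zero, and is at most $2$ in absolute value. Hence
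\begin{align*}
\E_\gamma[B_x(z) \sgn z_x] - h_x(u) q(u_x)
&= \E_\gamma\big[ (\beta(\gamma_x)-\beta(0)) (\sgn z_x - q(u_x)) \big] \\
&\leq 2 \, \E_\gamma |\beta(\gamma_x)-\beta(0)| \\
&= 2 \, \E_\gamma[\beta(\gamma_x) \sgn \gamma_x] = 2t \lambda_x(u).
\end{align*}
The last line uses the monotonicity of $\beta$ and Lemma~\ref{lem:smooth}(b).

It remains to bound $\E[h_x(u) q(u_x)]$. Condition on all the variables $\xi_{i,C}$ except the $d$ variables $\xi_{i,C_i(x)}$, and regard $h_x(u)$ as a function $G$ of these $d$ variables. By Lemma~\ref{lem:smooth}(d), each partial derivative of $G$ lies in $[0,\lambda_x(u)]$, so $\|\nabla G\|_2 \leq \sqrt d \, \lambda_x(u)$. Since $u_x$ is the sum of the $d$ variables and $q$ is odd, $q(u_x)$ has conditional mean zero. Let $\mu$ be a conditional median of $G$. By Theorem~\ref{thm:BH}, under this conditioning,
$$ \E[G \cdot q(u_x)] = \E[(G-\mu) q(u_x)] \leq \E|G-\mu| \leq 2\sqrt{6d} \; \E[\lambda_x(u)]. $$
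Removing the conditioning and adding the two estimates gives \eqref{eq:one-element}.
\end{proof}

\begin{lemma}\label{lem:three}
We have $\E[f(R)] \geq \frac12 e^{-\sqrt{2d}/t} \max f$.
\end{lemma}

\begin{proof}
Define
$$ P = \{x : u_x > t|\gamma_x|\}, \qquad N = \{x : |u_x| < t|\gamma_x|\}, \qquad T_0 = \{x : \gamma_x>0\}. $$
Almost surely $R = P \cup (T_0 \cap N)$. The set $T_0$ is uniformly random and independent of $(P,N)$. For $T \subset V$, let
$$ g(T) = \E[f(P \cup (T \cap N))]. $$
This function is nonnegative and submodular. It is also symmetric: replacing $(u,T)$ by $(-u,V \setminus T)$ almost surely turns $P \cup (T \cap N)$ into its complement, and $-u$ has the same law as $u$. By Theorem~\ref{thm:FMV},
$$ \E[f(R)] = \E[g(T_0)] \geq \tfrac12 g(A), $$
where $A$ is a maximizer of $f$.

Choose a vector with distinct coordinates that has $A$ as an upper level set, and let $b$ be its greedy vector. Since all $u_x$ have the same law, the probabilities $\pi = \IP[x \in P]$ and $\kappa = \IP[x \in N]$ do not depend on $x$. By \eqref{eq:greedy},
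$$ g(A) \geq \E \sum_{x \in P \cup (A \cap N)} b_x = \pi \sum_{x \in V} b_x + \kappa \sum_{x \in A} b_x = \kappa f(A). $$
Finally, $\kappa = \E[e^{-|u_x|/t}] \geq e^{-\E|u_x|/t} \geq e^{-\sqrt{2d}/t}$, by Jensen's inequality and $\E[u_x^2] = 2d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partitions}]
Combining the three lemmas with $t = 2\sqrt{2d}$ gives
$$ \max f \leq 4\sqrt{e} \, (2\sqrt2+\sqrt6) \, \frac{\sqrt d}{\Delta} \sum_{i=1}^d \E_{S \sim \cP_i}[f(S)], $$
and $4\sqrt e \, (2\sqrt2+\sqrt6) < 35$.
\end{proof}

\subsection{A universal family of every size}

The partitions will come from a linear code over an alphabet of size $2^s$. The next lemma is a standard Gilbert--Varshamov argument.

\begin{lemma}\label{lem:code}
Let $4 \leq s \leq D$ be integers and $d = \lceil 4D/s \rceil$. There are linear maps $\pi_1,\ldots,\pi_d : \F_2^D \to \F_2^s$ such that every nonzero $v$ has $\pi_i(v) \neq 0$ for at least $d/2$ indices $i$. They can be found deterministically in time $\poly(2^D)$.
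\end{lemma}

\begin{proof}
Identify $\F_2^D$ with the field $\F_{2^D}$. For $a \in \F_{2^D}$, consider the linear map sending $v$ to the first $s$ coordinates of $av$. For uniformly random $a$, it vanishes at a given $v \neq 0$ with probability $2^{-s}$.

We choose the maps one at a time. Let $N(v)$ count the maps chosen so far that vanish at $v$, and let $\Phi = \sum_{v \neq 0} 2^{sN(v)}$. A random $a$ multiplies each term by $2 - 2^{-s}$ in expectation. So some $a$, which we find by enumeration, at most doubles $\Phi$. After $d$ steps $\Phi < 2^{D+d}$. Thus $sN(v) < D+d \leq sd/2$ for every $v \neq 0$, since both $D$ and $d$ are at most $sd/4$.
\end{proof}

On the alphabet we use the following case of the main result of \cite{AUV26}, with $\epsilon = 1/20$.

\begin{theorem}[{\cite[Theorem 1.1]{AUV26}}]\label{thm:AUV}
There is an absolute constant $K \geq 1$ such that every ground set of size $Q \geq 2$ has a $\frac15$-universal family of size at most $Q^K$.
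\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C = 2^{4K+5}$, and set
$$ D = \lceil \log n \rceil, \qquad L = \log \frac{m}{\log n}, \qquad s = \left\lfloor \frac{L-1}{K+1} \right\rfloor, \qquad d = \left\lceil \frac{4D}{s} \right\rceil. $$
Since $L \geq 4K+5$ and $m \leq n$, we have $4 \leq s \leq D$ and $s \geq L/(2K+2)$. Consequently,
$$ d \leq D \leq 2\log n \qquad \text{and} \qquad d \leq \frac{5D}{s} \leq \frac{20(K+1)\log n}{L}. $$

Identify $[n]$ with a subset $V$ of $\F_2^D$, and take the maps $\pi_i$ from Lemma~\ref{lem:code}. Let $\cG$ be the family of Theorem~\ref{thm:AUV} on the ground set $\F_2^s$. Define
$$ \cF = \big\{ V \cap \pi_i^{-1}(T+a) \;:\; i \in [d],\ T \in \cG,\ a \in \F_2^s \big\}. $$
Then $|\cF| \leq d \, 2^{(K+1)s} \leq 2 \log n \cdot 2^{L-1} = m$. If $V = \F_2^D$, the family is closed under translations, because $\pi_i^{-1}(T) + v = \pi_i^{-1}(T+\pi_i(v))$.

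Let $f$ be nonnegative and submodular on $V$, and let $\cP_i$ be the partition of $V$ into the nonempty fibers of $\pi_i$. The function $T \mapsto f(V \cap \pi_i^{-1}(T))$ is nonnegative and submodular on $\F_2^s$. Hence every union of blocks of $\cP_i$ has value at most $5 \max_{S \in \cF} f(S)$. By Lemma~\ref{lem:code}, each pair of distinct elements is separated by at least $d/2$ of the partitions. Theorem~\ref{thm:partitions} now gives
$$ \max f \leq 700 \sqrt d \, \max_{S \in \cF} f(S) \leq 700 \sqrt{\frac{20(K+1)\log n}{L}} \, \max_{S \in \cF} f(S). \qedhere $$
\end{proof}

\subsection{Pairwise independent distributions}

A uniformly pairwise independent random set separates each pair with probability $1/2$. This is the only property we need.

\begin{corollary}\label{cor:pairwise}
Let $\cD$ be a distribution on $2^V$ that separates each pair of distinct elements with probability at least $1/2$. Then every connectivity function $f$ satisfies
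$$ \E_{S \sim \cD}[f(S)] \geq \frac{\max f}{140 \sqrt{\lceil 16 \ln n \rceil}}. $$
\end{corollary}

\begin{proof}
Sample $d = \lceil 16 \ln n \rceil$ independent sets $S_1,\ldots,S_d$ from $\cD$. By Hoeffding's inequality, a given pair is separated fewer than $d/4$ times with probability at most $e^{-d/8} \leq n^{-2}$. So with probability at least $1/2$, the partitions $\{S_i, V \setminus S_i\}$ satisfy the assumption of Proposition~\ref{prop:partitions} with $\Delta = d/4$. The $i$th expectation in that proposition equals $f(S_i)/2$, so on this event $\max f \leq 70 d^{-1/2} \sum_i f(S_i)$. Taking expectations and using $f \geq 0$ gives $\frac12 \max f \leq 70 \sqrt d \; \E_{S \sim \cD}[f(S)]$.
\end{proof}

Adding a constant extends the corollary to all nonnegative symmetric submodular functions. If $\cD$ is preserved by complementation, the argument of Section~\ref{sec:reduction} extends it to all nonnegative submodular functions, with another factor of $2$.

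\section{A matching lower bound for invariant families}

In a small invariant family, every set has a small orbit, so it is a union of cosets of a subgroup of small index. We construct one connectivity function that is small on all such sets simultaneously. We start with vector spaces and then pass to general abelian groups.

\subsection{Vector spaces over prime fields}

\begin{lemma}\label{lem:RM}
For every prime $p$ and every $D \geq 1$, there is a connectivity function $f$ on $\F_p^D$ such that:
\begin{enumerate}
\item[(a)] $\E[f(R)] \geq 1$ for a uniformly random $R \subset \F_p^D$.
\item[(b)] $f(S) \leq \sqrt{12k/D}$ whenever $S$ is a union of cosets of a subspace of codimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V = \F_p^D$. For $r \in \Z$, consider the space of functions $V \to \F_p$ given by polynomials of total degree at most $r$; it is zero for $r<0$. The monomials $x^a$ with $a \in \{0,\ldots,p-1\}^D$ and $|a| = \sum_j a_j \leq r$ form a basis. Let $\rho_{D,r}(S)$ be the dimension of the restriction of this space to $S$. This is the rank function of a linear matroid, and it is invariant under affine bijections of $V$. Define
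$$ g_{D,r}(S) = \rho_{D,r}(S) + \rho_{D,r}(V \setminus S) - \rho_{D,r}(V), \qquad g_D = \sum_{r \in \Z} g_{D,r}. $$
These are connectivity functions. The sum is finite, since $g_{D,r}=0$ for $r<0$ and for $r \geq D(p-1)$.

\medskip\noindent\emph{The maximum at each degree.}
Let $H = \rho_{D,r}(V)$. We claim that
\begin{equation}\label{eq:max-degree}
\max g_{D,r} = \min\{H, \, p^D - H\}.
\end{equation}
The upper bound holds because $\rho_{D,r}(S) + \rho_{D,r}(V \setminus S) \leq \min\{2H,p^D\}$.

For the lower bound, note that every translate of a basis is a basis. A random translate meets a set $X$ in $H|X|/p^D$ elements on average, so $\rho_{D,r}(X) \geq H|X|/p^D$. By the matroid union theorem \cite[Chapter 42]{Schrijver03}, the largest total size of two disjoint independent sets is
$$ \min_{X \subset V} \big( |V \setminus X| + 2\rho_{D,r}(X) \big) \geq \min_{X \subset V} \Big( p^D - |X| + \frac{2H|X|}{p^D} \Big) = \min\{p^D,2H\}. $$
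Taking $S$ to be one of the two independent sets proves \eqref{eq:max-degree}.

\medskip\noindent\emph{Summing over degrees.}
Let $Z_D$ be a sum of $D$ independent uniform elements of $\{0,\ldots,p-1\}$, so that $\rho_{D,r}(V) = p^D \, \IP[Z_D \leq r]$. Let $Y = Z_D - \E Z_D$ and $a_D = \E|Y|$. By symmetry, the mean of $Z_D$ is a median, so \eqref{eq:max-degree} gives
\begin{equation}\label{eq:sum-degrees}
\sum_{r} \max g_{D,r} = p^D \sum_r \min\{ \IP[Z_D \leq r], \, \IP[Z_D > r] \} = p^D a_D.
\end{equation}
Each centered summand of $Y$ has variance $\sigma^2 = (p^2-1)/12$. Its square is at most $(p-1)^2/4 \leq 3\sigma^2$, so its fourth moment is at most $3\sigma^4$. Thus $\E Y^2 = D\sigma^2$ and $\E Y^4 \leq 3D^2\sigma^4$. H\"older's inequality gives $\E|Y| \geq (\E Y^2)^{3/2}/(\E Y^4)^{1/2}$, and therefore
\begin{equation}\label{eq:moments}
\sigma \sqrt{D/3} \leq a_D \leq \sigma \sqrt D.
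\end{equation}
Set $f = 2g_D/(p^D a_D)$. Applying Theorem~\ref{thm:FMV} to each $g_{D,r}$ and using \eqref{eq:sum-degrees} proves (a).

\medskip\noindent\emph{Unions of cosets.}
For $k=0$, statement (b) is trivial. Otherwise, by affine invariance, we may assume that $S = S_0 \times \F_p^{D-k}$ with $S_0 \subset \F_p^k$. Write points as $(x,y) \in \F_p^k \times \F_p^{D-k}$. A function of degree at most $r$ has a unique expression $\sum_b P_b(x) y^b$, where $b \in \{0,\ldots,p-1\}^{D-k}$ and $P_b$ is a function of degree at most $r-|b|$. It vanishes on $S$ exactly when every $P_b$ vanishes on $S_0$. Hence
$$ \rho_{D,r}(S) = \sum_b \rho_{k,r-|b|}(S_0), $$
and the analogous identities hold for $V \setminus S$ and for $V$. Summing over $r$ and using \eqref{eq:sum-degrees} in dimension $k$,
$$ g_D(S) = p^{D-k} g_k(S_0) \leq p^D a_k. $$
By \eqref{eq:moments}, $f(S) \leq 2a_k/a_D \leq \sqrt{12k/D}$.
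\end{proof}

\begin{remark}\label{rem:tight}
Let $s \geq 4$, let $d$ be a positive multiple of $4$, and take $p=2$ and $D = sd/4$. The partitions from Lemma~\ref{lem:code} have $\Delta = d/2$. By Lemma~\ref{lem:RM}, there is an $f$ whose value on every union of blocks of any one partition is at most $\sqrt{48/d} \cdot \max f$. So for $\Delta = d/2$, Theorem~\ref{thm:partitions} is tight up to a constant, for each of these alphabet sizes.
\end{remark}

\subsection{General abelian groups}

\begin{proposition}\label{prop:abelian}
For every nontrivial finite abelian group $G$, there is a connectivity function $f$ on $G$ with $\max f \geq 1$ such that
$$ f(S) \leq \sqrt{\frac{12 \log [G:K]}{\log |G|}} $$
whenever $S$ is a union of cosets of a subgroup $K$.
\end{proposition}

\begin{proof}
For a finite abelian group $H$, a prime $p$ and an integer $i \geq 0$, let
$$ E_{p,i}(H) = \{ g \in p^i H : pg = 0 \}. $$
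This subgroup is a vector space over $\F_p$. We have
\begin{equation}\label{eq:layers}
\prod_{p,i} |E_{p,i}(H)| = |H|.
\end{equation}
Indeed, both sides are multiplicative under direct sums. For $H = \Z_{q^k}$ with $q$ prime, the only nontrivial factors are those with $p=q$ and $i<k$, and each of them equals $q$.

Let $\ell$ range over the pairs $(p,i)$ for which $E_\ell = E_{p,i}(G)$ is nontrivial. Set $\theta_\ell = \log|E_\ell|/\log|G|$, so that $\sum_\ell \theta_\ell = 1$ by \eqref{eq:layers}. Let $f_\ell$ be the function of Lemma~\ref{lem:RM} on $E_\ell$, and define
$$ f(S) = \sum_\ell \theta_\ell \, f_\ell(S \cap E_\ell). $$
This is a connectivity function on $G$. Its mean on a uniformly random set is at least $1$, so $\max f \geq 1$.

The quotient map $G \to G/K$ sends $E_{p,i}(G)$ into $E_{p,i}(G/K)$. Applying \eqref{eq:layers} to $G/K$, we obtain
$$ \prod_\ell \, [E_\ell : E_\ell \cap K] \leq [G:K]. $$
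If $S$ is a union of cosets of $K$, then $S \cap E_\ell$ is a union of cosets of $E_\ell \cap K$. By Lemma~\ref{lem:RM}(b) and the concavity of the square root,
$$ f(S) \leq \sum_\ell \theta_\ell \sqrt{\frac{12 \log [E_\ell : E_\ell \cap K]}{\log |E_\ell|}} \leq \sqrt{\frac{12 \sum_\ell \log [E_\ell : E_\ell \cap K]}{\log|G|}} \leq \sqrt{\frac{12 \log [G:K]}{\log|G|}}. \qedhere $$
\end{proof}

\subsection{The lower bound in all regimes}

Applied directly, Proposition~\ref{prop:abelian} gives the bound $O(\sqrt{\log m/\log n})$. To replace $m$ by $m/\log n$, we first pass to a subgroup on which the few large orbits become trivial.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A transitive abelian permutation group acts regularly. So we may identify the ground set with an abelian group $G$ of order $n$, acting on itself by translations. For $S \in \cF$, let $G_S = \{g \in G : S+g = S\}$. Then $S$ is a union of cosets of $G_S$, and $[G:G_S]$ is the size of the orbit of $S$. Since $G$ is abelian, all sets in one orbit have the same stabilizer.

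Let $r = m/\log n \geq 2$, and call an orbit \emph{large} if it has more than $4r^2$ sets. A large orbit of size $k$ has $k>16$, so $\log k \leq \sqrt k \leq k/(2r)$. Let $G_0$ be the intersection of the stabilizers of the large orbits, with $G_0 = G$ if there are none. The orbits are disjoint subfamilies of $\cF$, so
$$ \log [G:G_0] \leq \sum_{\text{large orbits } O} \log |O| \leq \frac{m}{2r} = \frac12 \log n. $$
Hence $|G_0| \geq \sqrt n > 1$. Let $f_0$ be the function of Proposition~\ref{prop:abelian} on $G_0$, and define $f(S) = f_0(S \cap G_0)$. This is a connectivity function on $G$ with $\max f \geq 1$.

If $S$ lies in a large orbit, then $S \cap G_0$ is either empty or all of $G_0$, so $f(S) = 0$. Otherwise, $S \cap G_0$ is a union of cosets of $G_S \cap G_0$, which has index at most $4r^2 \leq r^4$ in $G_0$. Therefore
$$ f(S) \leq \sqrt{\frac{12 \cdot 4 \log r}{\frac12 \log n}} \leq 10 \sqrt{\frac{\log r}{\log n}} \cdot \max f. \qedhere $$
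\end{proof}

\section{Conclusions}

For $n$ a power of $2$ and $C \log n \leq m \leq n$, the best factor of an invariant family of $m$ sets is
$$ \Theta\left( \sqrt{\frac{\log(m/\log n)}{\log n}} \right). $$
The question we leave open is whether Theorem~\ref{thm:lower} holds for all families. We conjecture that it does, up to the constant, but we cannot even rule out a constant-factor universal family of size $O(\log n)$. By Proposition~\ref{prop:abelian}, such a family could not consist of sets that each depend on $o(\log n)$ linear forms over $\F_2^{\log n}$. Extending Theorem~\ref{thm:lower} to arbitrary transitive groups would be a natural next step.

\end{document}
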